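\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}

\begin{document}
\sloppy
\title{Homology of the Drinfeld-Sokolov holonomy map}
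\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The quotient map for a free and proper group action is a fiber bundle, so one fiber determines the topology of all the others. An infinite-dimensional instance is the holonomy map
\[ \Hol\colon \A\to G \]
on the space of connections over the circle, where $G$ is a simply connected Lie group with a metrized Lie algebra $\g$. Every fiber is a copy of the based loop group. Cabrera, Gualtieri and Meinrenken \cite{cgm} proved that $\Hol$ takes the Lie-Poisson structure on $\A$ to the Cartan-Dirac structure on $G$. The symplectic leaves of $\A$ are the preimages of the conjugacy classes, and their topology is governed by that of $\Omega G$.

It is natural to ask how much of this survives Hamiltonian reduction. Let $\g$ be split and simple, with Borel subalgebra $\bb$ and negative simple root vectors $f_i$. The reduction of Drinfeld and Sokolov \cite{ds} uses the connections
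\begin{equation}\label{eq:pos}
\Big(\sum_i\kappa_i(t)f_i+b(t)\Big)dt,\qquad \kappa_i>0,\quad b\in\bb,
\end{equation}
which we call \emph{positive}. Their quotient by the loop group of the Borel subgroup is the space of opers. Its Poisson structure is the Virasoro bracket for $\mathfrak{sl}_2$, and the second Gelfand-Dickey bracket for $\mathfrak{sl}_{n+1}$.

The Dirac geometry survives this reduction. The leaves are the components of the preimages of conjugacy classes \cite{ok}, and the groupoid picture has been developed in \cite{am,kh}. The bundle structure does not survive: on positive connections $\Hol$ is a submersion whose fibers change from point to point. For $\mathfrak{sl}_{n+1}$, the fibers have the homotopy type of the spaces of \emph{nondegenerate curves} in $S^n$, defined by $\det(\gamma,\gamma',\ldots,\gamma^{(n)})>0$, with prescribed initial and final Frenet frames.

The study of these spaces goes back to Little \cite{li}. Their components were counted by him for $n=2$, and by B.~and M.~Shapiro \cite{sh} for general $n$. Saldanha and B.~Shapiro \cite{ss} reduced the problem to finitely many endpoints, and compared the fibers with the loop space. The homotopy types were determined by Saldanha \cite{sa} for $n=2$, and by Alves, Goulart and Saldanha \cite{ags} for $n=3$, using the cell structures of \cite{gs}. The paper \cite{ags} also shows that non-central endpoints give nothing beyond the loop space. The remaining, central, endpoints include the closed curves. For these, as far as we know, the Betti numbers have not been determined for any $n\ge4$.

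In this paper, we compute the homology of all the fibers, for every simply laced $\g$ of rank at least two. Let $K\subset G$ be the maximal compact subgroup and $Z$ the center of $G$. We will show (Theorem \ref{th:main}) that the fiber over $g$ has homology
\[ H_*(\Omega K)\ \oplus\ R_{q(g)z_0^{-1}}. \]
Here $R=\bigoplus_{z\in Z}R_z$ is a \emph{polynomial ring} with the same Poincar\'e series as $\Omega K$. The element $q(g)$ is read off from the Bruhat cell of $g$, and $z_0\in Z$ is a constant. Thus the failure of the fibration property amounts to exactly one extra copy of the loop space homology, distributed over the center. The result holds over $\Z$ in type $A$, and over $\Z[\frac12]$ in types $D$ and $E$. In type $A$ we also find the distribution (Theorem \ref{th:A}). This gives the integral homology of the spaces of closed nondegenerate curves in all dimensions, and of the Gelfand-Dickey leaves with central monodromy.

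Our method is to assemble the homology groups of the fibers into a sheaf on $K$, which turns out to be idempotent under convolution. It is built like the infinite twist projectors of link homology \cite{ro}, and plays the role of the cone projectors of microlocal sheaf theory \cite{ks}. Total positivity provides a finite free resolution over its endomorphism algebra. The linear part of this resolution is one half of Kocherlakota's complex \cite{ko} for the real flag manifold; closely related complexes occur in the work of Casian and Kodama \cite{ck} on the Toda lattice. Idempotence makes the homology of the linear part a Hopf algebra, and this forces $R$ to be polynomial. We do not determine the attaching maps that would give the full homotopy types, and we do not treat root systems with two root lengths.

\section{Bruhat cells and total positivity}

This section collects the finite-dimensional input, and introduces the complex $\DD$ that controls the computation.

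\subsection{Notation}
Let $\g$ be a split real Lie algebra of type $A_r$ ($r\ge2$), $D_r$ or $E_r$, with Chevalley generators $e_i,f_i,h_i$ and Weyl group $W$. Let $G$ be the simply connected Lie group with Lie algebra $\g$. The elements
\[ a_i=f_i-e_i \]
generate the Lie algebra of a maximal compact subgroup $K$. This is one of
\[ \Spin(r+1),\quad \Spin(r)\times\Spin(r),\quad \on{Sp}(4),\quad \on{SU}(8),\quad \Spin(16). \]
In each case $H^*(K;\Z[\frac12])$ is an exterior algebra on generators of odd degrees $d_1,\ldots,d_s\ge3$. Put $\ell_0=\dim K=\ell(w_0)$, where $w_0\in W$ is the longest element.

Let $B=AN$ be the connected subgroup generated by the $h_i$ and $e_i$, with Lie algebra $\bb$. We identify $K=G/B$. The centralizer $M$ of $A$ in $K$ is a finite $2$-group. Its elements act on each $a_i$ by a sign, and the center $Z$ of $G$ is the subgroup for which all signs are positive. The elements $m_i=\exp(\pi a_i)$ lie in $M$. They satisfy $m_i^4=1$, and $\Ad(m_j)a_i=-a_i$ if $i,j$ are adjacent in the Dynkin diagram.

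Let $\sigma$ be the automorphism of $G$ that multiplies root vectors of height $h$ by $(-1)^h$ and fixes $A$. It preserves $K$ and $B$.

\subsection{Cells}\label{subsec:cells}
The $B$-orbits in $K$ will be called \emph{cells}. We use the following standard facts about the Bruhat decomposition; see e.g.~\cite{ko,gs}.
\begin{enumerate}
\item Each cell contains a unique element of the normalizer of $A$ in $K$. If this element represents $w\in W$, the cell has \emph{type} $w$, and is diffeomorphic to $\R^{\ell(w)}$. Left multiplication by $M$ permutes the cells of type $w$ simply transitively. The group $N$ acts simply transitively on each open cell.

\item For a word $\ii=(i_1,\ldots,i_\ell)$, consider the cube $Q_\ii=[0,\pi]^\ell$ with the map
\[ Q_\ii\to K,\qquad t\mapsto \exp(t_1a_{i_1})\cdots\exp(t_\ell a_{i_\ell}). \]
If $\ii$ is a reduced word for $w$, the interior maps diffeomorphically onto a cell $C_w$ that depends only on $w$, and the boundary maps to smaller cells. Let $n_w\in C_w$ be the image of the center of the cube, and put $C=C_{w_0}$.

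\item Suppose $w=w's_\beta$ covers $w'$ in the Bruhat order, with $\beta>0$. The cells of types $w$ and $w'$ together form a manifold, in which those of type $w'$ are hypersurfaces. At a normalizer element $n'$ of type $w'$, the curve $x\mapsto n'\exp(xf_\beta)B$ is a transversal. Its two halves lie in the two distinct cells of $n'n_\beta^{\pm1}$, where $n_\beta=\exp(\frac\pi2(f_\beta-e_\beta))$.
\end{enumerate}
By (3), a cell together with an adjacent cell of one dimension less is a manifold with boundary.

\begin{definition}
For $k\in K$, let $q(k)\in M$ be the unique element such that $k\in q(k)\,\sigma(C_w)$ for some $w$. For $k\in K$ and $b\in B$ put $q(kb)=q(k)$. For $w\in W$ put
\[ \wh w=n_w\,\sigma(n_w)^{-1}\in M, \]
so that $C_w=\wh w\,\sigma(C_w)$. We write $z_0=\wh{w}_0$.
\end{definition}
In type $A$, the map $q$ is the `chopping' operation of \cite{ss}. Note that $q(k)=k$ for $k\in M$.

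\subsection{Total positivity}\label{subsec:tp}
Regard the group $N^-$ generated by the $f_i$ as an open subset of $G/B=K$. Let $U\subset N^-$ be the semigroup generated by the $\exp(tf_i)$, $t\ge0$. Lusztig \cite{lu} proved the following:
\begin{itemize}
\item $U$ is closed in $N^-$;
\item $U$ is the disjoint union of sets $U_w$, each parametrized bijectively by the products $\exp(t_1f_{i_1})\cdots\exp(t_\ell f_{i_\ell})$, $t_j>0$, along any reduced word for $w$;
\item $U_{w_0}\cdot U\subset U_{w_0}$.
\end{itemize}
Since $\exp(tf_i)B=\exp(\arctan(t)a_i)B$, we have $U_w\subset C_w$. Hence $U\cap M=\{1\}$, and $U_w$ is open and closed in $C_w\cap N^-$. If $w$ covers $w'$, then $U_{w'}$ lies in the closure of $U_w$. It follows that $U_w\cup U_{w'}$ is an open subset of the manifold with boundary $C_w\cup C_{w'}$. We orient all $C_w$, and let $\epsilon(w,w')=\pm1$ compare the orientation of $C_{w'}$ with the boundary orientation.

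Conjugation by the one-parameter subgroup of $A$ generated by $\rho^\vee$ contracts $N^-$ to $1$, and preserves each $U_w$.

\begin{lemma}\label{lem:arcs}
The intersection of $U$ with a circle $k\exp(\R a_i)$ is a disjoint union of half-open arcs $k\exp([t_0,t_1)a_i)$.
\end{lemma}
\begin{proof}
The circle meets $N^-$ in lines $n\exp(\R f_i)$, with matching orientations. The set of $t$ with $n\exp(tf_i)\in U$ is closed, and stable under increasing $t$. It is bounded below, because the $i$-th simple root coordinate is non-negative on $U$.
\end{proof}

\begin{lemma}\label{lem:z0}
Let $(e,h,f)$ be the principal $\mathfrak{sl}_2$-triple with $e=\sum c_ie_i$, $f=\sum c_if_i$ and $c_i>0$. Put $J=f-e$. Then $z_0=\exp(\pi J)$, and $z_0\in Z$.
\end{lemma}
\begin{proof}
For $0<t<\pi$, the point $\exp(tJ)$ lies in the cell of the normalizer element $\exp(\pi J/2)$, which has type $w_0$. For small $t$ it equals $\exp(\tan(t)f)B\in U$. Hence this cell is $C$, and $n_{w_0}=\exp(\pi J/2)$. Now use that $\sigma(J)=-J$, and that $\on{ad}(h)$ has even eigenvalues.
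\end{proof}

\subsection{The complex $\DD$}
We call a cover $w=w's_\beta$ \emph{even} if $\beta$ has even height. By (3), $n_w=n_{w'}n_\beta^{\pm1}$. Since $\sigma(n_\beta)$ equals $n_\beta$ for even height and $n_\beta^{-1}$ for odd height,
\begin{equation}\label{eq:even}
\text{the cover is even}\quad\Longleftrightarrow\quad \wh w=\wh{w'}.
\end{equation}
Let $\DD$ be the free abelian group on $W$, graded by length, with
\[ \partial w'=\sum\epsilon(w,w')\,w,\qquad\text{summed over the even covers $w$ of $w'$.} \]
By \eqref{eq:even}, $\DD$ is the direct sum of the subgroups $\DD_q$ spanned by the $w$ with $\wh w=q$, and each of these is $\partial$-stable. Part (a) of the next result is essentially Kocherlakota's theorem \cite{ko}.

\begin{proposition}\label{prop:D}\mbox{}
\begin{enumerate}
\item[(a)] The cellular coboundary of the flag manifold $K/M$ is $2\partial$. In particular $\partial^2=0$.
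\item[(b)] If $q\notin Z$, then $\DD_q$ is a contractible complex.
\item[(c)] Let $\F$ be a field, of characteristic $\neq2$ unless $\g$ has type $A$. Then $H(\DD\otimes\F)$ has Poincar\'e polynomial $\prod_j(1+t^{d_j})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The incidence number in $K/M$ for a cover $w=w's_\beta$ is a sum of contributions from the two sides of a hypersurface. One of them is $\epsilon(w,w')$.

Choose a coweight $\lambda$ such that $\langle\lambda,w'\beta\rangle$ is odd. The element $\lambda(-1)$ of the adjoint group acts on $K/M$ and interchanges the two sides. It changes the orientation of the cell of type $v$ by $(-1)^{\langle\lambda,\rho-v\rho\rangle}$. Since $\g$ is simply laced, $w'\rho-w\rho=\on{ht}(\beta)\,w'\beta$. Hence the other contribution is $(-1)^{\on{ht}(\beta)}\epsilon(w,w')$.

(b) Choose $i$ with $\Ad(q)a_i=-a_i$, so that $n_{s_i}qn_{s_i}=q$. If $s_iw>w$, then $\wh{s_iw}=n_{s_i}\wh w\,n_{s_i}$. Hence the basis of $\DD_q$ is a union of pairs $\{w,s_iw\}$, and each pair is an even cover. Filter by the length of the shorter element of the pair. The associated graded complex is a sum of complexes $\Z\xrightarrow{\pm1}\Z$.

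(c) If $2$ is invertible, (a) gives $H(\DD\otimes\F)=H^*(K/M;\F)=H^*(K;\F)$. The case of characteristic $2$ is Lemma \ref{lem:bock}.
\end{proof}

\section{An idempotent sheaf on $K$}

In this section we construct a sheaf $P$ on $K$ and split off its locally constant part. In Section \ref{sec:hol}, its stalks will be identified with the homology of the fibers of $\Hol$.

\subsection{Convolution}
Let $\La$ be $\Z$, $\Z[\frac12]$ or a field. By a \emph{sheaf} we mean an object of the derived $\infty$-category of sheaves of $\La$-modules. All functors are derived, and we write $\pi_j=H^{-j}$. See \cite{ks} for the six operations and \cite{vo} for their $\infty$-categorical form. A \emph{local system} is a sheaf with locally constant cohomology.

Sheaves on $K$ form a monoidal $\infty$-category under the convolution $F*F'=\on{mult}_!(F\boxtimes F')$. Its unit is $\delta=\delta_1$, where $\delta_k$ is the skyscraper sheaf at $k$.

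For a manifold with corners $Q$ and a map $p\colon Q\to K$, put $[Q]=p_!\omega_Q$, where $\omega_Q$ is the dualizing sheaf. We will use the following properties.
\begin{itemize}
\item $[Q]=[\on{int}Q]$, and $[Q]*[Q']=[Q\times Q']$.
\item Continuous maps over $K$ induce morphisms. Maps that are homotopic over $K$ induce homotopic morphisms.
\item If $Q$ has no boundary and $p$ is a submersion, the stalks are given by $\pi_{j+\ell_0}[Q]_k=H_j(p^{-1}(k))$, naturally in $Q$.
\end{itemize}

Let $T_\ii=[Q_\ii]=T_{i_1}*\cdots*T_{i_\ell}$. The origin of the cube defines a morphism $\delta\to T_\ii$. For a single letter we denote it by $u_i\colon\delta\to T_i$, and its cone by $E_i$.

Under the monoidal push-forward along $t\mapsto\exp(ta_i)$, the sheaves $T_i$ and $E_i$ come from $T_\R=\La_{(0,\pi)}[1]$ and $E_\R=\La_{[0,\pi)}[1]$ on $\R$. We record two facts about these.

First, $T_\R$ is invertible with inverse $\La_{[-\pi,0]}$. Hence $E_\R$ is dualizable, with dual $\La_{[-\pi,0)}$, which is a shifted translate of $E_\R$.

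Second, $T_\R*E_\R=\La_{[\pi,2\pi)}[1]$. This lies in the same degree as $E_\R$, and the two never have nonzero stalks at the same point. Hence every morphism $E_\R\to T_\R*E_\R$ vanishes, and
\begin{equation}\label{eq:null}
u_i*E_i=0,\qquad E_i*u_i=0.
\end{equation}

\subsection{The sheaf $P$}
Fix a reduced word for $w_0$. Let $Q$ be its cube, $T=[Q]=\La_C[\ell_0]$, and $u\colon\delta\to T$ the morphism given by the origin.

The maps $t\mapsto(t,0)$ and $t\mapsto(0,t)$ from $Q$ to $Q\times Q$ are homotopic over $K$. Indeed, one can transfer the coordinates from the first cube to the second, one at a time, starting with the last. Hence $T*u=u*T$, and all ways of inserting $u$ give the same morphism between the convolution powers $T^m\to T^{m+1}$. Put
\[ P=\on{colim}\,(\delta\to T\to T^2\to\cdots). \]

\begin{definition}
A sheaf $F$ is \emph{directed} if $F*E_i=0$ for all $i$. It is \emph{cellular} if it is constant on every cell.
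\end{definition}
Local systems are directed, since a half-open interval has no compactly supported cohomology. Both properties are preserved under left translation by $M$.

\begin{proposition}\label{prop:P}\mbox{}
\begin{enumerate}
\item[(a)] Let $F$ be directed, and let $X$ be $P$ or any $T_\ii$. Then the maps $F\to F*X$ and $\RHom(F_1*X,F)\to\RHom(F_1,F)$ are isomorphisms, for every sheaf $F_1$.
\item[(b)] $P$ is directed and cellular.
\item[(c)] The two morphisms $P\to P*P$ induced by $\delta\to P$ are isomorphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $F\cong F*T_i$ for all $i$, hence $F\cong F*T_\ii$ by induction. The cone of $F_1\to F_1*T_\ii$ is an iterated extension of sheaves $F_2*E_i$. By the description of the dual of $E_i$, we have $\RHom(F_2*E_i,F)=0$. For $X=P$, pass to the colimit.

(b) Every letter $i$ occurs in the word for $w_0$, so $u$ factors through $u_i$. By \eqref{eq:null}, the transition maps in $\on{colim}(T^m*E_i)$ vanish. Thus $P*E_i=0$.

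Next, $T^m=[C^m]$. View $C^m$ as the space of sequences $1=y_0,y_1,\ldots,y_m$ in $G/B$ with $y_{j-1}^{-1}y_j\in C$. This condition on pairs is $G$-invariant, so the product map $C^m\to K$ is $B$-equivariant. Hence $T^m$ is cellular, and so is $P$.

(c) One of the two statements follows from (a) and (b). The other is its mirror image: since the transition maps are also given by $u*T^m$, we have $E_i*P=0$.
\end{proof}

\subsection{Splitting off the local system}
Let $F$ be directed. A point $t\in Q_\ii$ over $k\in K$ gives a morphism
\[ \nu_t\colon F*\delta_k\to F*T_\ii\cong F, \]
natural in $F$. It depends only on the path component of $t$ in the fiber over $k$, and it is unchanged if zero coordinates are inserted. Concatenation of $t$ with a point $t'$ over $k'$ gives the product $\nu_t\nu_{t'}:=\nu_{t'}\circ(\nu_t*\delta_{k'})$. Let
\[ \nu_i\colon F*\delta_{m_i}\to F \]
be the morphism defined by the point $\pi\in Q_{(i)}$. The next result is a sheaf version of the operation of adding loops to a curve \cite{li,ss}.

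\begin{proposition}\label{prop:split}
Every directed sheaf has a natural decomposition $F=F'\oplus F''$, where all $\nu_i$ vanish on $F'$, and $F''$ is a local system. There are no nonzero morphisms, of any degree and in either direction, between $F'$ and a local system. The summand $P''$ is the local system with stalks $C_*(\Omega K)[\ell_0]$ defined by the path fibration.
\end{proposition}
\begin{proof}
Let $i,j$ be adjacent. The path $(t,\pi,t)$ in $Q_{(i,j,i)}$ lies over the single point $m_j$. Hence $\nu_i\nu_j\nu_i=\nu_j$, and by symmetry $\nu_j\nu_i\nu_j=\nu_i$. It follows that
\[ \nu_i^2=\nu_i(\nu_j\nu_i\nu_j)=\nu_j^2,\qquad \nu_j=\nu_i^2\nu_j\nu_i^2=\nu_j^5. \]
Since the Dynkin diagram is connected, $\varepsilon=\nu_i^4$ is independent of $i$. It is a natural idempotent endomorphism of $F$, and $\varepsilon\nu_i=\nu_i\varepsilon=\nu_i$. Let $F'$ be its kernel and $F''$ its image. Then $\nu_i$ is zero on $F'$ and invertible on $F''$. On a local system all $\nu_i$ are invertible, so $\varepsilon=1$ there. The claim about morphisms follows from naturality.

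Invertibility of $\nu_i$ means that $F''$ is annihilated by convolution with $\La_{(0,\pi]}$, in addition to $\La_{[0,\pi)}$, along $\exp(\R a_i)$. Taking translates, extensions and colimits, it is annihilated by $\La_{(-\infty,0]}$ and $\La_{[0,\infty)}$. The triangle
\[ \La_\R\to\La_{(-\infty,0]}\oplus\La_{[0,\infty)}\to\delta_0 \]
gives $F''\cong F''*\La_\R[1]$. Hence the pullbacks of $F''$ to $K\times\R$ under $(k,t)\mapsto k\exp(ta_i)$ and under the projection are isomorphic. Iterating along the word for $w_0$, we see that $F''$ is constant on each open set $kC$. So it is a local system.

Finally, for any local system $L$, Proposition \ref{prop:P} gives
\[ \RHom(P'',L)=\RHom(P,L)=\RHom(\delta,L)=L_1[-\ell_0]. \]
Thus $P''[-\ell_0]$ is the free local system generated at the base point, which is the fiberwise homology of the path fibration.
\end{proof}

\subsection{Stalks}
If $F$ is cellular, and a cell lies in the boundary of a cell of one dimension higher, there is a \emph{generization map} from the stalk on the first to the stalk on the second.

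Suppose $k$ has type $w$ and $ws_i>w$. Then each of the two arcs $k\exp(\pm(0,\pi)a_i)$ lies in a single cell of type $ws_i$. We call the corresponding generization maps \emph{forward} ($+$) and \emph{backward} ($-$). For directed $F$ we have:
\begin{itemize}
\item the backward map is an isomorphism, since $(F*E_i)_k=0$;
\item the forward map is the stalk at $km_i$ of $F*\delta_{m_i}\to F*T_i$, so it vanishes on $F'$.
\end{itemize}

\begin{lemma}\label{lem:const}
A directed cellular sheaf $F$ is constant on $q\,\sigma(U)$, for every $q\in M$. In particular $F_k\cong F_{q(k)}$, naturally in $F$. For an even cover $w$ of $w'$, the generization map from $qC_{w'}$ to $qC_w$ becomes the identity of $F_{q\wh w}$.
\end{lemma}
\begin{proof}
The sheaf $F$ is constant along the orbits of the contracting action on $q\sigma(U)$. Hence $\Gamma(q\sigma(U),F)=F_q$. Restriction gives maps $c_w$ from $F_q$ to the stalk on $q\sigma(C_w)$, compatible with generization. If $w=w's_i>w'$, the generization map from $q\sigma(C_{w'})$ to $q\sigma(C_w)$ is a backward map. By induction on the length, all $c_w$ are isomorphisms.

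For the last claim, \eqref{eq:even} shows that the two cells are $q\wh w\sigma(C_{w'})$ and $q\wh w\sigma(C_w)$.
\end{proof}

\begin{proposition}\label{prop:theta}
For $q\in M$, the complex $\Gamma_c(qU,P')$ is $\La$, in degree $0$, if $q=1$. Otherwise it is zero.
\end{proposition}
\begin{proof}
We claim that $\Gamma_c(qU,F*E_i)=0$ for every sheaf $F$. Push forward along $K\to K/\exp(\R a_i)$ and use Lemma \ref{lem:arcs}. This reduces the claim to
\[ \Gamma_c\big([t_0,t_1),\,F*\La_{[0,\pi)}\big)=0 \]
for sheaves $F$ on $\R$. That holds by the projection formula, since $[t_0,t_1)\cap[x,x+\pi)$ is half-open or empty for every $x$.

The cone of $\delta\to P$ is a colimit of iterated extensions of sheaves $F*E_i$. Hence $\Gamma_c(qU,P)=\Gamma_c(qU,\delta)$, which has the stated value because $U\cap M=\{1\}$. Lemma \ref{lem:arcs} also shows that $\Gamma_c(qU,P'')=0$.
\end{proof}

\section{The holonomy map for positive connections}\label{sec:hol}

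We now relate $P$ to the spaces of connections. For type $A$, the arguments with convex arcs below have counterparts in \cite{ss,gs}.

\subsection{Positive connections}
Let $\A_+$ be the space of connections \eqref{eq:pos} on $[0,1]$ such that $b$, $\kappa_i$ and $\kappa_i^{-1}$ are square integrable. The coordinates $b$ and $\kappa_i-\kappa_i^{-1}$ identify it with a Hilbert space. The parallel transport $g(t)$ of a connection $\xi(t)\,dt$ is defined by $g^{-1}g'=\xi$ and $g(0)=1$, and the holonomy is $g(1)$.

The inclusion of $\A_+$ into the $L^1$-connections is of class $C^1$, hence so is $\Hol\colon\A_+\to G$. The choice of regularity does not matter: by Lemma \ref{lem:dense}, smooth connections on the circle give weakly equivalent fibers.

\begin{lemma}\label{lem:subm}
$\Hol\colon\A_+\to G$ is a submersion.
\end{lemma}
\begin{proof}
Varying $b$ gives the right-translated derivatives $\int\Ad_{g(t)}\dot b(t)\,dt$. Suppose $x\in\g$ is orthogonal to all of these under the Killing form. Then $y(t)=\Ad_{g(t)}^{-1}x$ lies in $\bb^\perp=\on{Lie}(N)$ for all $t$, and $y'=-[\xi,y]$.

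If $x\ne0$, let $h\ge1$ be the least height such that the component $y_h$ is not identically zero. The component of height $h-1$ of the equation reads $[\sum\kappa_if_i,y_h]=0$ almost everywhere. But bracketing with the principal nilpotent $\sum\kappa_if_i$ is injective on $\on{Lie}(N)$, a contradiction.
\end{proof}

Let $\mathcal{K}\subset\A_+$ consist of the connections $\sum\kappa_ia_i\,dt$. We identify them with their parallel transports $\gamma\colon[0,1]\to K$, and put
\[ L(k)=\{\gamma\in\mathcal{K}\mid\gamma(1)=k\}. \]
Gauge transformations with values in $B$ preserve positivity: they multiply each $\kappa_i$ by a positive function. Hence the Iwasawa decomposition $g(t)=\gamma(t)\beta(t)$ gives a homeomorphism of $\A_+$ with the product of $\mathcal{K}$ and the space of $H^1$-paths $\beta$ in $B$ starting at $1$. Since $B$ is diffeomorphic to a vector space,
\begin{equation}\label{eq:iwa}
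\Hol^{-1}(kb)\cap\A_+\simeq L(k).
\end{equation}
For the same reason, the action of $B$ on $G/B$ induces an action on $\mathcal{K}$.

\subsection{Convex arcs}
Call $\gamma\in\mathcal{K}$ \emph{convex} if $\gamma(t)^{-1}\gamma(t')\in C$ for all $t<t'$. This condition is $B$-invariant.

\begin{lemma}\label{lem:short}
If $\gamma\in\mathcal{K}$ stays in $N^-$, then $\gamma(t)\in U_{w_0}$ for all $t>0$. Consequently there is $\eta>0$ such that $\gamma$ is convex whenever $\int\sum\kappa_i<\eta$.
\end{lemma}
\begin{proof}
As a curve $n(t)$ in $N^-$, it satisfies $n^{-1}n'=\sum\tilde\kappa_if_i$ with $\tilde\kappa_i\ge0$. Since $U$ is a closed semigroup, $n(t)\in U$ by the Lie product formula. This step only uses $\kappa_i\ge0$.

The set $O\subset U$ of endpoints of curves in $\mathcal{K}$ that stay in $N^-$ is open, by Lemma \ref{lem:subm}. Given $y\in O$, choose $x\in U_{w_0}$ so close to $1$ that $x^{-1}y\in O$. Then $y\in U_{w_0}\cdot U\subset U_{w_0}$. For the last claim, apply this to all subarcs.
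\end{proof}

\begin{lemma}\label{lem:convex}
The space of convex curves is homeomorphic to $C\times\Phi$, with $\Phi$ weakly contractible, in such a way that $\Hol$ is the projection to $C$.
\end{lemma}
\begin{proof}
The product structure comes from the simply transitive action of $N$ on $C$. It remains to show that the space of convex curves is weakly contractible. The deformation $\kappa(t)\mapsto x\kappa(xt)$, $0<x\le1$, preserves convexity. It moves any compact subset into the set $\int\sum\kappa_i<\eta$, and this set is contractible by linear interpolation of $\kappa$.
\end{proof}

\subsection{The fibers and the stalks of $P$}

\begin{proposition}\label{prop:compare}
For all $k\in K$ we have $H_j(L(k);\La)\cong\pi_{j+\ell_0}P_k$. The inclusion of $L(k)$ into the space of all paths from $1$ to $k$ induces, up to a unit, the projection $P_k\to P''_k$.
\end{proposition}
\begin{proof}
Let $L_m(k)\subset L(k)$ consist of the curves that are convex on each of $m$ equal subintervals. Then $L_m(k)\subset L_{2m}(k)$. By Lemma \ref{lem:short} and the Cauchy-Schwarz inequality, every compact subset of $L(k)$ lies in some $L_{2^j}(k)$.

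Let $Y_m(k)$ be the fiber of the submersion $C^m\to K$. By Lemma \ref{lem:convex}, $L_m(k)\cong Y_m(k)\times\Phi^m$. Hence $H_j(L_m(k))=\pi_{j+\ell_0}(T^m)_k$.

A point of $\Phi$ gives a convex curve $\gamma_c$ ending at $c$, for each $c\in C$. The inclusion $L_m(k)\subset L_{2m}(k)$ then corresponds to the $m$-th power of the map
\[ \mu\colon C\to C\times C,\qquad c\mapsto\big(\gamma_c(\tfrac12),\ \gamma_c(\tfrac12)^{-1}c\big). \]
For the first claim, it therefore suffices to show that the morphism $T\to T*T$ induced by $\mu$ is $u*T$.

The sheaf $T*T$ is constant on the contractible open set $C$. So morphisms $T\to T*T$ correspond to classes in $H_0(Y_2(c))$, for any fixed $c\in C$. The class of $\mu$ is that of the point $(\gamma_c(t),\gamma_c(t)^{-1}c)$, for any $0<t<1$.

Over a neighborhood of $c$, the map $y\mapsto(0,y)$ from $Q$ to $Q\times Q$ can be deformed over $K$, by moving the first entry slightly into the interior of $Q$. Hence the class of $u*T$ is that of $(x,x^{-1}c)$, where $x\in C$ is the image of an interior point of $Q$ close to $0$. By the first step in the proof of Lemma \ref{lem:short}, $x\in U\cap C=U_{w_0}$. Also $\gamma_c(t)\in U_{w_0}$ for small $t$.

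Because of the contracting action, $1$ has arbitrarily small neighborhoods $V$ such that $V\cap U_{w_0}$ is connected. Take $V$ with $V^{-1}c\subset C$, and take $x$ and $\gamma_c(t)$ in $V$. A path between them in $V\cap U_{w_0}$ shows that the two classes agree.

For the second claim, the curves $\gamma_c$ lift $C^m\to K$ to the path fibration. This gives compatible morphisms $T^m\to P''$ that induce the inclusion on stalks. By Proposition \ref{prop:P},
\[ \on{Hom}(T^m,P'')=\on{Hom}(\delta,P'')=H_0(\Omega K)=\La. \]
So these morphisms are a fixed multiple of the composites $T^m\to P\to P''$. The multiple is a unit, since the inclusion is surjective on $H_0$.
\end{proof}

\section{Homology of the fibers}

It remains to compute the stalks of $P'$. We do this by organizing them into an algebra.

\subsection{A finite free resolution}
Let $\varpi\colon K\to M\backslash K$ be the quotient map, and put
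\[ \RR=\RHom(\varpi_*P',\varpi_*P')=\bigoplus_{q\in M}\RR_q,\qquad \RR_q=\RHom(\delta_q*P',P'). \]
This is an $M$-graded differential graded algebra. Write $R_{j,q}=\pi_j\RR_q$, $R_{(j)}=\pi_j\RR$ and $R=\pi_*\RR$.

For any directed cellular $F$ and any $c\in C$, Proposition \ref{prop:P} and Lemma \ref{lem:const} give natural isomorphisms
\begin{equation}\label{eq:rep}
\RHom(\delta_q*P,F)\cong\RHom(\delta_q*T,F)\cong F_{qc}[-\ell_0]\cong F_{qz_0}[-\ell_0].
\end{equation}
For $F=P'$ the left side is $\RR_q$, by Proposition \ref{prop:split}. Thus
\begin{equation}\label{eq:stalk}
P'_k\cong\RR_{q(k)z_0^{-1}}[\ell_0].
\end{equation}
By Proposition \ref{prop:compare}, $R_{(j)}=0$ for $j<0$.

\begin{proposition}\label{prop:res}\mbox{}
\begin{enumerate}
\item[(a)] $R_{(0)}=\La$, concentrated in $M$-degree $1$.
\item[(b)] $\on{Tor}^{\RR}_p(\La,\La)\cong H^{\ell_0-p}(\DD\otimes\La)$. The summand $\DD_q$ contributes in $M$-degree $z_0q^{-1}$.
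\item[(c)] Each $R_{(j)}$ is a finitely generated $\La$-module, and $\RR_q=0$ for $q\notin Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
The algebra $\RR$ acts on the sheaf $\varpi^*\varpi_*P'$, hence on
\[ \Theta=\Gamma_c(U,\varpi^*\varpi_*P')=\bigoplus_{q\in M}\Gamma_c(qU,P'). \]
By Proposition \ref{prop:theta}, $\Theta\simeq\La$, concentrated in the summand $q=1$.

Filter $U$ by the dimension of the strata. The stratum $U_w$ contributes
\[ \bigoplus_q\Gamma_c(qU_w,P')=\bigoplus_qP'_{q\wh w}[-\ell(w)]=\bigoplus_q\RR_{q\wh wz_0^{-1}}[\ell_0-\ell(w)]. \]
By naturality of Lemma \ref{lem:const} and of \eqref{eq:rep}, this is a free $\RR$-module of rank one. Its generator has degree $\ell_0-\ell(w)$ and lies in the summand $q=z_0\wh w^{-1}$. We obtain an $M$-graded spectral sequence of $R$-modules,
\[ E^1_{p,j}=\bigoplus_{\ell(w)=\ell_0-p}R_{(j)}\quad\Longrightarrow\quad\La. \]
By Section \ref{subsec:tp}, the component of $d^1$ from $w'$ to a cover $w$ is $\epsilon(w,w')$ times the generization map.

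(a) The generization maps from $qC_{w_0s_i}$ to $qC_{w_0}$ are forward maps, so they vanish on $P'$. Hence $E^2_{0,j}=R_{(j)}$. In particular $R_{(0)}=\pi_0\Theta=\La$.

(b) For an even cover, the generization map is the identity, by Lemma \ref{lem:const}. For an odd cover, the two generators lie in different summands, by \eqref{eq:even}. By (a) the generization map then vanishes on the generator, hence on the free $R$-module it generates. Thus the $j$-th row of $(E^1,d^1)$ is $\DD\otimes R_{(j)}$.

The module $\Theta$ has homotopy only in degree $0$, so it is the augmentation module $\La$. Apply $\La\otimes_\RR-$ to its filtration. The $p$-th graded piece becomes a free $\La$-module concentrated in degree $p$, and the resulting complex is the bottom row $\DD\otimes\La$.

(c) For $j>0$, the group $E^2_{0,j}=R_{(j)}$ must be killed by differentials from the rows $j'<j$. This gives finite generation, by induction on $j$.

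Now suppose that $R_{(j')}$ is concentrated in central degrees for all $j'<j$, and let $q\notin Z$. In the summand $q$, the rows $j'<j$ only involve elements $w$ with $\wh w\in q^{-1}Z$. These rows are acyclic by Proposition \ref{prop:D}(b). Hence $R_{j,q}=0$.
\end{proof}

\subsection{The Hopf algebra}
We use three general facts from \cite{ha}.
\begin{itemize}
\item A non-unital monoidal $\infty$-category with a two-sided unit up to isomorphism extends to a unital one (\S5.4.3).
\item In a presentable $\La$-linear monoidal $\infty$-category, the endomorphisms of the unit form an $E_2$-algebra over $\La$ (\S\S4.8.5, 5.1.2).
\item The bar construction takes tensor products of augmented algebras to tensor products of coalgebras (\S5.2.3).
\end{itemize}

\begin{lemma}\label{lem:hopf}
The algebra $\RR$ underlies an $E_2$-algebra. Hence $R$ is graded commutative. If $\La$ is a field, then $\on{Tor}^\RR(\La,\La)$, with its usual coproduct, is a connected graded Hopf algebra.
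\end{lemma}
\begin{proof}
Push-forward to the group $K/Z$ is monoidal. Let $\bar P$ and $\bar P'$ be the images of $P$ and $P'$. By Proposition \ref{prop:P}(c), $\bar P$ is a unit for the full subcategory of sheaves $F$ with $\bar P*F\cong F\cong F*\bar P$. This subcategory is closed under convolution and colimits.

The summand $\bar P'$ is cut out by an idempotent endomorphism of the unit. For endomorphisms of a unit, convolution agrees with composition. Hence $\bar P'$ is in turn a unit for the corresponding subcategory, and
\[ \RHom(\bar P',\bar P')=\bigoplus_{z\in Z}\RR_z \]
is an $E_2$-algebra. By Proposition \ref{prop:res}(c), this algebra is all of $\RR$.

Truncation to $\pi_0$ is an augmentation of $E_2$-algebras. So the multiplication $\RR\otimes\RR\to\RR$ is a map of augmented algebras, and it induces an associative product on the bar construction that is a map of coalgebras.
\end{proof}

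\begin{proposition}\label{prop:poly}
Assume that $2$ is invertible in $\La$, or that $\g$ has type $A$. Then $R$ is a polynomial ring $\La[y_1,\ldots,y_s]$, with $y_j\in R_{d_j-1,\zeta_j}$ for certain $\zeta_j\in Z$. These satisfy
\begin{equation}\label{eq:zeta}
\sum_{p,\,q}\dim H^p(\DD_q\otimes\Q)\ q\,t^p=\prod_j(1+\zeta_jt^{d_j}),\qquad\prod_j\zeta_j=z_0.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $\La$ is a field, and let $H$ be the dual of the Hopf algebra $\on{Tor}^\RR(\La,\La)$. By Propositions \ref{prop:res}(b) and \ref{prop:D}(c), and since $\sum d_j=\ell_0$, its Poincar\'e polynomial is $\prod(1+t^{d_j})$.

Filter $H$ by the powers of its augmentation ideal. The Hopf algebra $\on{gr}H$ is connected and generated by primitive elements. By Milnor-Moore \cite{mm}, it is the enveloping algebra of a graded Lie algebra $\mathfrak{l}$; in positive characteristic it is the restricted enveloping algebra. We compare Poincar\'e series using the Poincar\'e-Birkhoff-Witt theorem.
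\begin{itemize}
\item In characteristic $0$, an even element of $\mathfrak{l}$ would make $H$ infinite-dimensional.
\item In odd characteristic $p$, it would make $\dim H=2^s$ divisible by $p$.
\item In characteristic $2$, the Poincar\'e polynomial is $\prod(1+t^{|x|})$, taken over a basis of $\mathfrak{l}$. This product determines the degrees $|x|$.
\end{itemize}
In all cases $\mathfrak{l}$ has a basis of degrees $d_1,\ldots,d_s$. These are odd, so all brackets and restriction operations vanish, and $\on{gr}H$ is an exterior algebra.

Hence $\on{Ext}_{\on{gr}H}(\La,\La)$ is a polynomial ring on classes of total degrees $d_j-1$. There are multiplicative spectral sequences
\[ \on{Ext}_{\on{gr}H}(\La,\La)\Longrightarrow\on{Ext}_H(\La,\La)\Longrightarrow R. \]
The first comes from the filtration of $H$. The second comes from the word length filtration on the cobar construction of the bar construction of $\RR$, which is quasi-isomorphic to $\RR$. It converges because $H$ vanishes in degree $1$.

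Both spectral sequences collapse, since all total degrees are even. So $R$ is even, and it has a filtration whose associated graded ring is polynomial. As $R$ is commutative, it is itself polynomial. The generators can be chosen homogeneous for the $Z$-grading.

Now let $\La$ be $\Z$ or $\Z[\frac12]$. The construction of $P'$ commutes with change of coefficients, and so does that of $\RR$, by \eqref{eq:stalk}. Each $R_{(j)}$ is finitely generated, and the homotopy of $\RR\otimes\F$ is even for every field $\F$ over $\La$. Hence $R$ is free and even. Its module of indecomposables has the same dimension over all such $\F$, so it is free as well. Lifting a homogeneous basis gives polynomial generators.

Finally, over $\Q$ the $Z$-graded spectral sequence $\on{Tor}^R(\Q,\Q)\Rightarrow\on{Tor}^\RR(\Q,\Q)$ collapses, since both sides have dimension $2^s$. So $\on{Tor}^\RR(\Q,\Q)$ has $Z$-graded Poincar\'e polynomial $\prod(1+\zeta_jt^{d_j})$. Its top class comes from $w=1$, which gives $\prod\zeta_j=z_0$. The substitution $(p,q)\mapsto(\ell_0-p,z_0q^{-1})$ from Proposition \ref{prop:res}(b) then leaves the product unchanged. This proves \eqref{eq:zeta}.
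\end{proof}

\subsection{The main theorem}
For $q\in M$ write $R_q=\bigoplus_jR_{j,q}$.

\begin{theorem}[Homology of the fibers]\label{th:main}
Let $\g$ be split of type $A_r$ ($r\ge2$), $D_r$ or $E_r$. Take coefficients in $\La=\Z$ for type $A$, and in $\La=\Z[\frac12]$ otherwise. There is a $Z$-graded polynomial ring $R=\La[y_1,\ldots,y_s]$, with $\deg y_j=d_j-1$, such that for every $g\in G$,
\[ H_*\big(\Hol^{-1}(g)\cap\A_+\big)\ \cong\ H_*(\Omega K)\ \oplus\ R_{q(g)z_0^{-1}}. \]
The projection to the first summand is induced by the inclusion into the space of all connections with holonomy $g$. If $q(g)\notin Z$, the second summand is zero, and this inclusion is an isomorphism on integral homology in all types.
\end{theorem}
\begin{proof}
Write $g=kb$. By \eqref{eq:iwa} and Proposition \ref{prop:compare}, the homology in question is $\pi_{*+\ell_0}$ of $P_k=P''_k\oplus P'_k$. The first summand is given by Proposition \ref{prop:split}. The second is given by \eqref{eq:stalk} and Proposition \ref{prop:poly}. The last statement follows from Proposition \ref{prop:res}(c), which holds over $\Z$.
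\end{proof}

\section{Nondegenerate curves and symplectic leaves}

In this section we make the grading explicit in type $A$, and return to the reduced Poisson manifold.

\subsection{Nondegenerate curves}
Let $\g=\mathfrak{sl}_{n+1}(\R)$ with $n\ge2$, so that $K=\Spin(n+1)$. The Frenet equations identify $L(k)$ with the space of nondegenerate curves in $S^n$ whose lifted frame runs from $1$ to $k$.

If $n=2l$, then $Z=\{\pm1\}$. The element $J$ of Lemma \ref{lem:z0} has rotation frequencies $2,4,\ldots,2l$, and therefore
\[ z_0=(-1)^{l(l+1)/2}. \]
If $n=2l-1$, then $z_0$ covers $-I\in\on{SO}(2l)$. In this case $Z=\{\pm1,\pm\omega\}$, where we put $\omega=(-1)^{l(l-1)/2}z_0$.

\begin{theorem}\label{th:A}
For all $n\ge2$ and $k\in\Spin(n+1)$,
\[ H_*(L(k);\Z)\cong H_*(\Omega\Spin(n+1);\Z)\oplus R_{q(k)z_0^{-1}}. \]
The ring $R$ is polynomial on the following generators:
\begin{itemize}
\item $y_j$ of degree $4j-2$ and $Z$-degree $(-1)^j$, for $1\le j\le n/2$;
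\item if $n$ is odd, one more generator of degree $n-1$ and $Z$-degree $\omega$.
\end{itemize}
In particular, $H_*(L(k);\Z)$ is free and concentrated in even degrees.
\end{theorem}
\begin{proof}
The degrees $d_j$ of $\Spin(n+1)$ are $4j-1$ for $1\le j\le n/2$, together with $n$ if $n$ is odd. The homology of $\Omega K$ is free and even, by Bott \cite{bo}. So it only remains to find the $\zeta_j$.

Let $p_n(t)\in\Z[Z][t]$ be the polynomial \eqref{eq:zeta}. It determines the pairs $(\zeta_j,d_j)$, as one sees by repeatedly dividing by a factor of lowest degree. For $n'<n$, restriction of cochains to the smaller flag manifold is a map between the complexes $\DD$ that preserves $\wh w$. By Proposition \ref{prop:D}(a), on rational cohomology it is the restriction from $\Spin(n+1)$ to $\Spin(n'+1)$.

Suppose $n=2l$. For $l=1$, we have $\zeta_1=z_0=-1$. For $l>1$, restriction to $\Spin(n-1)$ is bijective in degrees below $4l-1$. Hence $\zeta_j=(-1)^j$ for $j<l$, by induction. The relation $\prod\zeta_j=z_0$ gives $\zeta_l=(-1)^l$.

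Suppose $n=2l-1$. Since $z_0\ne\pm1$, some $\zeta_j$ is different from $\pm1$. Hence exactly half of the total dimension in \eqref{eq:zeta} lies in the $Z$-degrees $\pm1$. Restriction to $\Spin(n)$ is surjective. Its target has half the dimension and lies in the $Z$-degrees $\pm1$. So this half of $p_n$ is $p_{n-1}$.

The symmetry $(p,q)\mapsto(\ell_0-p,z_0q^{-1})$ of $p_n$ interchanges the two halves. Combining it with the same symmetry of $p_{n-1}$, we find $p_n=p_{n-1}\cdot(1+\omega t^n)$.
\end{proof}

The closed curves in $S^n$ with a fixed initial frame form the space $L(1)\sqcup L(-1)$.

\begin{example}
For $n=2$, the extra classes have degrees $0,4,8,\ldots$ in $L(-1)$, and degrees $2,6,10,\ldots$ in $L(1)$. This agrees with the spheres found in \cite{sa}. For $n=3$, the extra classes in $L(1)$ have Poincar\'e series $t^4+2t^8+3t^{12}+\cdots$, in agreement with \cite{ags}.

For $n=4$, we have $z_0=-1$, and the full Poincar\'e series of $L(1)$ and $L(-1)$ are
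\[ \frac{1+2t^2}{(1-t^4)(1-t^6)}\qquad\text{and}\qquad\frac{2+t^2}{(1-t^4)(1-t^6)}. \]
\end{example}

\subsection{Opers with central monodromy}
The smooth loop group $LB$ acts freely on the smooth positive connections over the circle. The Drinfeld-Sokolov normal form \cite{ds} is a global slice for this action, and the quotient is the space of opers. For $z\in Z$, let $\on{Op}_z$ be the subspace of opers with holonomy $z$. Its components are the symplectic leaves with monodromy $z$; cf.~\cite{ok}. Without the reduction, there would be a single such leaf, a copy of $\Omega G$.

\begin{theorem}\label{th:op}
With $\g$ and $\La$ as in Theorem \ref{th:main},
\[ H_*(\on{Op}_z)\cong H_*(\Omega K)\oplus R_{zz_0^{-1}}. \]
In particular, $\on{Op}_z$ is connected for $z\neq z_0$, and $\on{Op}_{z_0}$ has two components. The union of all $\on{Op}_z$ has Poincar\'e series
\[ \big(|Z|+1\big)\prod_{j=1}^s\big(1-t^{d_j-1}\big)^{-1}. \]
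\end{theorem}
\begin{proof}
The set of smooth positive connections with holonomy $z$ is $LB$-invariant, hence homeomorphic to $LB\times\on{Op}_z$. The group $LB$ is contractible. Now apply Lemma \ref{lem:dense} and Theorem \ref{th:main}. Both $H_*(\Omega K)$ and $R$ have Poincar\'e series $\prod(1-t^{d_j-1})^{-1}$.
\end{proof}

\begin{remark}
For $\mathfrak{sl}_{n+1}$, this union is weakly equivalent to the space of closed nondegenerate curves in $\R P^n$ with a fixed initial Frenet frame. Its integral homology is thus three copies of $H_*(\Omega\Spin(n+1))$ for even $n$, and five copies for odd $n\ge3$.
\end{remark}

\appendix

\section{Change of regularity}

The following statement is standard. We apply it to the subspace of smooth periodic functions in the Hilbert space $\A_+$.

\begin{lemma}\label{lem:dense}
Let $V$ be a Hilbert space and $p\colon V\to G$ a submersion of class $C^1$. Let $V_0\subset V$ be a dense subspace, equipped with a finer vector space topology. Then $p^{-1}(g)\cap V_0\to p^{-1}(g)$ is a weak homotopy equivalence.
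\end{lemma}
\begin{proof}
Let $\phi$ be a map from a disk to $p^{-1}(g)$, whose restriction to the boundary is continuous into $V_0$. Using a partition of unity, we can approximate $\phi$ uniformly in $V$ by a continuous map $\phi_0$ into $V_0$ with the same boundary values.

By compactness, there is a finite-dimensional subspace $V_1\subset V_0$ on which $dp$ is surjective along the image of $\phi$. The implicit function theorem gives a continuous map $\tau$, from a neighborhood of this image to $V_1$, such that $p(v+\tau(v))=g$ and $\tau=0$ on $p^{-1}(g)$. Apply $v\mapsto v+\tau(v)$ to the linear homotopy from $\phi$ to $\phi_0$. This deforms $\phi$ within $p^{-1}(g)$, relative to the boundary, to a continuous map into $p^{-1}(g)\cap V_0$.
\end{proof}

\section{The prime two in type $A$}

The next lemma expresses the known fact that the torsion in the cohomology of a real flag manifold of type $A$ has order $2$ \cite{hmw}. We include a proof.

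\begin{lemma}\label{lem:bock}
For $\g=\mathfrak{sl}_{n+1}(\R)$, the complexes $\DD\otimes\F_2$ and $\DD\otimes\Q$ have the same Betti numbers.
\end{lemma}
\begin{proof}
By the universal coefficient theorem, it suffices to show that $\dim H(\DD\otimes\F_2)\le2^s$, where $s=\lfloor(n+1)/2\rfloor$. By Proposition \ref{prop:D}(a), $\DD\otimes\F_2$ is $H^*(K/M;\F_2)$ with the Bockstein $\on{Sq}^1$ as its differential. By Borel's theorem,
\[ H^*(K/M;\F_2)=S/(\mathsf{w}_1,\ldots,\mathsf{w}_{n+1}),\qquad S=\F_2[x_1,\ldots,x_{n+1}], \]
where the $\mathsf{w}_j$ are the elementary symmetric functions and $\on{Sq}^1x_i=x_i^2$.

We have $H(S)=\F_2$. The subcomplex $\mathsf{w}_1S$ is isomorphic to $(S,\on{Sq}^1+\mathsf{w}_1)$. This is a tensor product of the acyclic complexes $\F_2[x]$, $x^j\mapsto(j+1)x^{j+1}$. Hence $S'=S/\mathsf{w}_1S$ also has cohomology $\F_2$.

The ring $S'$ is free over $\Sigma=\F_2[\mathsf{w}_2,\ldots,\mathsf{w}_{n+1}]$. Since $\Sigma$ is connected and vanishes in degree $1$, $S'$ is semifree as a differential graded module. So there is an Eilenberg-Moore spectral sequence
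\[ \on{Tor}^{H(\Sigma)}(\F_2,\F_2)\Longrightarrow H(S'\otimes_\Sigma\F_2)=H(\DD\otimes\F_2). \]
In $\Sigma$ we have $\on{Sq}^1\mathsf{w}_{2j}=\mathsf{w}_{2j+1}$, with $\mathsf{w}_{n+2}=0$. Hence $H(\Sigma)$ is polynomial on the $\mathsf{w}_{2j}^2$ with $2j\le n$, together with $\mathsf{w}_{n+1}$ if $n$ is odd. These are $s$ generators, so the left side has dimension $2^s$.
\end{proof}

\end{document}
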